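\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\dg}{^\circ}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{All Tilings of the Sphere by Congruent Equilateral Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the tilings of the sphere by congruent equilateral pentagons, with no assumption on how the tiles meet. Besides the eight known tilings, there are $8{,}956{,}914$ isolated tilings with vertices of degree $2$, three one-parameter families with four tiles, and six one-parameter families that are not edge-to-edge. Exactly $22$ equilateral pentagons tile the sphere with more than four tiles.
\end{abstract}

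\section{Introduction}

Akama, Wang and Yan \cite{awy} proved that there are exactly eight tilings of the sphere by congruent equilateral pentagons, under two hypotheses: the tiling is edge-to-edge, and all vertices have degree $\ge3$. The same hypotheses underlie the classification for general polygons \cite{wy1,wy2,cly,cly5}, and the recent one for curvilinear triangles \cite{jin}. Non-edge-to-edge tilings are classified for regular polygons \cite{aehj} and for some triangles \cite{clw}. In this paper we remove both hypotheses for equilateral pentagons.

A {\em pentagon} is a region bounded by a simple closed curve of five great arcs, with no angle equal to $\pi$. It need not be convex. We denote the edge length by $a$ and the number of tiles by $f$, and count tilings up to isometry.

\begin{theorem*}
The tilings of the sphere by congruent equilateral pentagons are exactly the following.
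\begin{enumerate}
\item The eight tilings of \cite{awy}.
\item $8{,}956{,}890$ Z-modifications of rhombus tilings, by the seven pentagons in Table \ref{tabZ}.
\item $24$ V-modifications of isosceles triangle tilings, by the eight pentagons in Table \ref{tabV}.
\item Three one-parameter families with $f=4$: two of Z-modifications and one of V-modifications.
\item Six one-parameter families of non-edge-to-edge tilings with $f=10,12,14$. They arise from the V-modifications of bipyramids by rotating one hemisphere.
\end{enumerate}
\end{theorem*}

In particular, the possible numbers of tiles are
\[
f=4,6,10,12,14,16,20,24,28,32,36,40,60.
\]
The eight tilings use seven pentagons, so $22$ pentagons occur with $f>4$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=2]
\draw[dashed] (-0.707,0)--(0,-0.707)--(0.707,0)--cycle;
\draw[thick] (-0.707,0) node[left]{$C$} -- (0.177,-0.468) node[below right]{$A$}
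 -- (-0.177,0.468) node[above left]{$B$} -- (0.707,0) node[right]{$D$}
 -- (0,0.707) node[above]{$E$} -- cycle;
\node at (0.1,0.09) {\small $O$};
\node at (0,-1.1) {type Z};
\begin{scope}[shift={(2.6,-0.75)}]
\draw[dashed] (-0.5,0)--(0,1.742)--(0.5,0);
\draw[thick] (0,1.742) node[above]{$C$} -- (-0.656,0.988) node[left]{$A$}
 -- (-0.5,0) node[left]{$D$} -- (0.5,0) node[right]{$E$}
 -- (-0.156,0.755) node[right]{$B$} -- cycle;
\node at (0,-0.35) {type V};
\end{scope}
\end{tikzpicture}
\caption{The angles at $A,B,C,D,E$ are $\alpha,\beta,\gamma,\delta,\epsilon$, and $\alpha+\beta=2\pi$.}
\label{types}
\end{figure}

For the {\em Z-modification}, take a rhombus with side $a$, centre $O$ and diagonal $CD$. Cut it along a path $CABD$ of three arcs of length $a$ that is symmetric about $O$, as on the left of Figure \ref{types}. This gives two congruent pentagons, and the rhombus has angles $\epsilon$ and $\gamma+\delta$. The cut and its mirror image may be chosen independently in each tile of a rhombus tiling. In a square, either diagonal may be used.

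\begin{table}[htp]
\centering
\begin{tabular}{|c|l|cc|cccc|r|}
\hline
$f$ & rhombus tiling & $\epsilon$ & $\gamma+\delta$ & $a$ & $\alpha$ & $\gamma$ & $\delta$ & tilings\\
\hline
6 & three lunes &120&180&90&45&125.3&54.7&2\\
12 & cube &120&120&70.5&55.9&95.8&24.2&116\\
16 & earth map &135&90&65.5&66.9&81.3&8.7&22\\
16 & earth map &90&135&65.5&32.1&94.1&40.9&22\\
24 & dodecahedron &120&90&54.7&58.8&78.8&11.2&112\\
24 & dodecahedron &90&120&54.7&36.0&87.9&32.1&112\\
60 & triacontahedron &120&72&37.4&59.8&67.8&4.2&$8{,}956{,}504$\\
\hline
\end{tabular}
\caption{Pentagons of type Z, in degrees.}
\label{tabZ}
\end{table}

For the {\em V-modification}, take an isosceles triangle with apex $C$ and base $DE$ of length $a$. Replace each leg by two arcs of length $a$, bending outward on $CD$ and inward on $CE$, as on the right of Figure \ref{types}. In a tiling by such triangles, crossing the legs organises the triangles into closed {\em chains}. We choose a direction for each chain and bend all its legs in that direction. The triangle tilings that occur are the bipyramids, the rhombus earth map tilings cut along the short diagonals, and three modifications of these.

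\begin{table}[htp]
\centering
\begin{tabular}{|c|l|ccccc|c|}
\hline
$f$ & triangle tiling & $\gamma$ & $a$ & $\alpha$ & $\delta$ & $\epsilon$ & tilings\\
\hline
10 & bipyramid &72&72&96.1&161.0&19.0&2\\
12 & bipyramid, modification &60&60&109.5&144.7&35.3&$2+1$\\
14 & bipyramid &$360/7$&$360/7$&129.5&127.1&52.9&2\\
24 & earth map &60&52.6&81.4&137.4&12.6&3\\
28 & earth map, modification &$360/7$&44.9&93.2&130.3&23.9&$3+1$\\
32 & earth map &45&39.2&107.4&122.2&35.3&3\\
36 & earth map, modification &40&34.8&125.5&112.1&47.9&$3+1$\\
40 & earth map &36&31.3&153.9&96.2&65.8&3\\
\hline
\end{tabular}
\caption{Pentagons of type V, in degrees.}
\label{tabV}
\end{table}

The two modifications are instances of the curvilinear triangle tilings of types $raa$ and $h\bar ha$ studied by Jin, Lu, Wang, Wu and Yan \cite{jin}. Their classification starts from a tiling in which bent sides match bent sides. Our main task is to prove that this matching is forced. A priori, the reflex angle $\beta$ could be completed by $\alpha$ at some vertices and by several smaller angles at others.

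Section \ref{vertex} reduces the problem to edge-to-edge tilings with a vertex of degree $2$, and restricts their vertices. Section \ref{calculation} develops the trigonometry of the two types of pentagons. Section \ref{notch} proves that $\beta$ only occurs at vertices of degree $2$. Section \ref{tiling} lists the tilings.

We rely on three earlier results: the theorem of \cite{awy}, the classification of rhombus tilings, and Myerson's theorem on products of sines. Applying Myerson's theorem to spherical polygons goes back to Coolsaet \cite{co}. Treating rational angles by this theorem and irrational ones by linear algebra is the strategy used for quadrilaterals in \cite{cl}. The adjacent angle deduction comes from \cite{wy1}.

Angles given as decimals are in degrees, with error less than $0.1\dg$. Each is the value of an explicit formula in Section \ref{calculation}, or comes from the unique root of a monotone function.

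\section{Vertex in Tiling by Equilateral Pentagon}
\label{vertex}

We have $a<\pi$, since the boundary of a tile is simple. A tiling is {\em edge-to-edge} if no corner of a tile lies in the interior of an edge of another tile.

\begin{lemma}\label{fault}
A tiling that is not edge-to-edge is obtained from an edge-to-edge tiling by rotating one hemisphere along a great circle made of edges.
\end{lemma}

\begin{proof}
Suppose a corner $X$ lies in the interior of an edge $e$ on a great circle $\Gamma$. On the other side of $e$, the angles at $X$ add up to $\pi$. So on that side an edge $e'$ starts at $X$ and runs along $\Gamma$ in a chosen direction. Since $e$ and $e'$ have equal lengths, $e'$ contains an end of $e$ in its interior. Repeating this, we get consecutive edges on both sides of $\Gamma$. Edges on one side cannot overlap, so each side divides $\Gamma$ into arcs of length $a$, and the two divisions are shifted.

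Every point of $\Gamma$ is interior to an edge on at least one side. So no other great circle is made of edges, and by the argument above the tiling is edge-to-edge away from $\Gamma$. A rotation of one hemisphere aligns the two divisions.
\end{proof}

Until Section \ref{slide}, tilings are edge-to-edge. Then $f$ is even. Also $f\ne2$, since a tile congruent to its complement has equally many angles above and below $\pi$. The tilings without vertices of degree $2$ are the eight of \cite{awy}. We therefore assume that the pentagon has angles
\[
\alpha+\beta=2\pi,\qquad \alpha<\pi<\beta .
\]
It has {\em type Z} if $\alpha,\beta$ are adjacent, and {\em type V} otherwise. The cyclic orders are $\gamma,\alpha,\beta,\delta,\epsilon$ and $\gamma,\alpha,\delta,\epsilon,\beta$, as in Figure \ref{types}. Put $h=\frac2f\pi$. The tile has area $2h$, so
\[
\sigma=\gamma+\delta+\epsilon=\pi+2h\le2\pi .
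\]

We write a vertex as the product of its angles. A vertex containing $\beta$ is a {\em notch}. Its other angles form the {\em filling}, and add up to $\alpha$. The notch is {\em good} if the filling is a single angle, and {\em bad} otherwise. The {\em adjacent angle deduction} (AAD) is the remark that two consecutive angles at a vertex share an edge, so that a neighbour of each appears at the other end of this edge.

Suppose $\alpha$ differs from $\gamma,\delta,\epsilon$. Call an angle $\alpha$ {\em free} if it is not at a notch. There are as many free $\alpha$ as bad notches. We replace the free $\alpha$ bijectively by the fillings of the bad notches, and discard all notches. The resulting {\em reduced vertices} $\gamma^i\delta^j\epsilon^k$ have angle sum $2\pi$, and together contain each of $\gamma,\delta,\epsilon$ exactly $f$ times.

Below, $\theta_1,\theta_2,\theta_3$ is a permutation of $\gamma,\delta,\epsilon$. If $\theta$ is one of the three, then $\hat\theta$ stands for the other two together, and has value $\sigma-\theta$.

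\begin{lemma}\label{reduced}
If $f\ge6$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\theta_1^2\theta_2$ is a reduced vertex. So is $(\theta_2\theta_3^2)^t$ with $f=4t$, or $(\theta_2\theta_3^2)^t\gamma\delta\epsilon$ with $f=8t+4$, where $t\ge1$.
\item[(b)] $f=12$, and $\theta_1^3\theta_2$, $\theta_2^2\theta_3^3$ are reduced vertices. Here $\theta_1>\theta_3$.
\item[(c)] For some $\theta$, there are a first reduced vertex $\theta^i$ or $\theta^i\hat\theta$ with more $\theta$ than $\hat\theta$, and a second one $\hat\theta^j$ or $\theta\hat\theta^j$ with more $\hat\theta$ than $\theta$. If the second is $\theta\hat\theta^2$, then $\theta=4h$ and $4\mid f$.
\item[(d)] All angles are rational multiples of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the reduced vertices as vectors in $\mathbb Z^3$, and let $\mathbf 1=(1,1,1)$. If they span $\mathbb Q^3$, then (d) holds, because $\alpha$ is either a filling or, in the absence of bad notches, is not involved; see the remark after the proof. Otherwise, they add up to $f\mathbf 1$, and none is a multiple of $\mathbf 1$, by $\pi<\sigma<2\pi$. So they span a plane through $\mathbf 1$, and lie on both sides of $\mathbb R\mathbf 1$.

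Thus there are primitive vectors $w,w'$ with least entry $0$ and $w+w'=M\mathbf 1$, and reduced vertices $m\mathbf 1+tw$, $m'\mathbf 1+t'w'$ with $t,t'\ge1$. By $2\sigma>2\pi$, we have $m,m'\le1$. Then
\[
M\pi<M\sigma=\frac{2\pi-m\sigma}{t}+\frac{2\pi-m'\sigma}{t'}
\le\Big(\frac{2-m}{t}+\frac{2-m'}{t'}\Big)\pi .
\]
Each of the last two fractions is $2$ or at most $1$. Hence $M\le3$. If $M=3$, then $w,w'$ are both reduced vertices, and we get (b). If $M=2$, then one of them is, and we get (a). The values of $f$ follow from the displayed equality. If $M=1$, we get (c). Finally, $\theta\hat\theta^2$ gives $\theta=4h$ and $\hat\theta=\pi-2h$, and then the first vertex gives $f=4i$ or $f=8i-4$.
\end{proof}

In (d), ``all angles'' means $\gamma,\delta,\epsilon$ and, if there is a bad notch, also $\alpha,\beta$. We only apply the lemma when there is a bad notch.

We will use the following two known results.

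\begin{theorem}[\cite{sa,cly}]\label{rhombus}
The edge-to-edge tilings of the sphere by congruent rhombi, with all vertices of degree $\ge3$, are: the rhombic dodecahedron (angles $90\dg,120\dg$); the rhombic triacontahedron ($72\dg,120\dg$); the earth map tilings with $2n$ rhombi, $n\ge3$ (angles $\frac2n\pi,\pi-\frac1n\pi$); and one flip modification of the earth map tiling for each odd $n\ge5$.
\end{theorem}

The earth map tiling has $n$ rhombi around each pole, and is the cube for $n=3$. For odd $n$, two meridians divide it into congruent halves. They form an equilateral hexagon with angles alternately $\pi\pm\frac1n\pi$. The flip modification rotates one half by a third of a turn.

\begin{theorem}[{\cite[Theorem 4]{my}}, as corrected in \cite{cl}]\label{myerson}
Let $0<x_1<x_3\le x_4<x_2\le90\dg$ be rational multiples of $\pi$ with $\sin x_1\sin x_2=\sin x_3\sin x_4$. Then either the pairs $\{x_1,x_2\}$, $\{x_3,x_4\}$ are $\{30\dg,\theta\}$, $\{\frac12\theta,90\dg-\frac12\theta\}$ in some order, or $(x_1,x_2;x_3,x_4)$ is one of fifteen sporadic solutions. These are $(2,16;3,9)$, $(3,15;4,10)$, $(8,20;9,15)$ in units of $\frac1{42}\pi$, and, in degrees,
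\[
\begin{array}{llll}
(9,81;12,48),&(24,84;27,63),&(6,54;12,24),&(12,84;18,42),\\
(18,78;24,48),&(48,84;54,66),&(6,66;18,18),&(42,78;54,54),\\
(12,48;18,30),&(24,84;30,54),&(15,75;18,54),&(18,54;30,30).
\end{array}
\]
\end{theorem}

\section{Calculation of Equilateral Pentagon}
\label{calculation}

Put $s=2\cos\frac12a$. We call the next formula the {\em identity at} $\theta_3$. It shows that $\theta_2-\theta_4$ and $\theta_5-\theta_1$ have the same sign, which is also a case of \cite[Lemma 1]{wy2}.

\begin{lemma}\label{identity}
If $\theta_1,\dots,\theta_5$ are the consecutive angles of an equilateral pentagon, then
\[
s\sin\tfrac12\theta_3\,\sin\tfrac12(\theta_2-\theta_4)=\sin\tfrac12(\theta_5-\theta_1).
\]
\end{lemma}

\begin{proof}
In unit quaternions, moving a frame along an edge is $T=e^{\mathbf ia/2}$, and turning at a corner is $R_l=e^{\mathbf k(\pi-\theta_l)/2}$. A simple closed curve is isotopic to a small circle, whose frame loop lifts to a path from $1$ to $-1$. Hence $R_1TR_2T\cdots R_5T=-1$, or
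\[
R_2(TR_3T)R_4=-T^{-1}(R_1^{-1}T^{-1}R_5^{-1})T^{-1}.
\]
We have $TR_3T=e^{\mathbf ia}\sin\frac12\theta_3+\mathbf k\cos\frac12\theta_3$. So the $\mathbf j$-component on the left is $\sin a\sin\frac12\theta_3\sin\frac12(\theta_4-\theta_2)$. On the right it is $\sin\frac12a\sin\frac12(\theta_1-\theta_5)$.
\end{proof}

\subsection{Type Z}

Put $\phi=\frac12(\gamma+\delta)$ and $\psi=\frac12(\gamma-\delta)$. Let $O$ be the midpoint of $AB$, and $p=OC$, $q=OE$.

\begin{lemma}\label{geomZ}
For a tile of type Z, we have $\delta<\gamma$, $\alpha<\gamma$, $\alpha<\epsilon<\beta$, and $\epsilon-\gamma$ has the sign of $\alpha-\delta$. The points $C,E,D$ are corners of a rhombus with centre $O$ and angles $\epsilon,2\phi$. Its half diagonals $p,q$ exceed $\frac12a$, and
\begin{equation}\label{eqZ}
\begin{gathered}
\cos a=\cot\phi\cot\tfrac12\epsilon,\qquad
\cot\psi=\frac{1+\cos a-\cos a\cos\alpha}{\sin\alpha},\\
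\cos p=\frac{\cos\frac12\epsilon}{\sin\phi}=\cos a\cos\tfrac12a+\sin a\sin\tfrac12a\cos\alpha .
\end{gathered}
\end{equation}
If $\epsilon<\pi$, then $s\sin\frac12\alpha<1$.
\end{lemma}

\begin{proof}
The identity at $\epsilon$ gives $\delta<\gamma$, so $\delta<\pi$. The identity at $\gamma$ gives $\alpha<\epsilon$, and the one at $\beta$ gives the statement on signs.

The half turn about $O$ exchanges $A,B$ and $C,D$. Let $\psi_0=\angle ACO=\angle BDO$. The triangles $COE$, $DOE$ have equal sides, so $\gamma-\psi_0\equiv\pm(\delta+\psi_0)$ modulo $2\pi$. By $0<\gamma+\delta<2\pi$, the sign is $+$. Hence $\psi_0=\psi$, and the two triangles have angles $\phi$, $\frac12\pi$, $\frac12\epsilon$. This gives the rhombus and \eqref{eqZ}.

The triangle $CAO$ gives $p>\frac12a$. The arcs $DB$, $DE$ have length $a$ and make angles $\psi<\phi$ with $DO$. Therefore $\frac12a=OB<q$. If $\epsilon<\pi$, then $2p<\pi$, and likewise $CB<CE=a$. This means $s\sin\frac12\alpha<1$.

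Suppose $\epsilon\ge\beta$. Then $\gamma+\delta<\pi$, so $\cos a<0$ and $\delta<\frac12\pi$. Hence $s\sin\frac12\delta<1$. The identity at $\delta$ then gives $0\le\alpha-\gamma\le\epsilon-\beta$, so $\gamma+\epsilon\ge2\pi$, a contradiction. Thus $\epsilon<\beta$, and the same identity gives $\alpha<\gamma$.
\end{proof}

\begin{lemma}\label{existZ}
The Z-cut exists for the rhombi in Table \ref{tabZ}, and for those with $\epsilon+2\phi=2\pi$, $120\dg<\epsilon<240\dg$, $\epsilon\ne\pi$. It does not exist for $(\epsilon,2\phi)=(72\dg,120\dg)$.
\end{lemma}

\begin{proof}
If $\epsilon+2\phi=2\pi$, then $p+q=\pi$ and $\cos a=-\cot^2\frac12\epsilon=-\cos^2p$. So $120\dg<\epsilon<240\dg$ is exactly the condition $p,q>\frac12a$. In all the stated cases we have $\frac12a<p<\frac32a$, $p+\frac32a<2\pi$ and $q>\frac12a$. Hence there is a point $B$ on the side of $E$ with $OB=\frac12a$, $DB=a$ and $\psi<\phi$. It suffices to show that the path $OBD$ lies inside the half rhombus $CED$.

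Let $\epsilon<\pi$, so that $CED$ is convex. The point of $EC$ at distance $t$ from $E$ has distance $d$ from $D$ given by
\[
\cos d=\cos a\cos t+\sin a\sin t\cos\epsilon .
\]
In Table \ref{tabZ} we have $a\le\frac12\pi\le\epsilon$, not both with equality. So $d>a$ for $0<t\le a$. If $a>\frac12\pi$, then $\cos d$ is negative at $t=0,a$, and hence convex in between. By $2p>a$, we again get $d>a$. Therefore the arc $DB$ ends before it reaches $EC$.

If $\epsilon>\pi$, then $\cos p<0$ and $\cos a=\cos p\cos q>\cos p\cos\frac12a$. So $\angle DOB$ is acute, and $B$ lies inside the convex triangle $DOE$.

For $(72\dg,120\dg)$, \eqref{eqZ} gives $\delta=41.1\dg$. The isosceles triangle with legs $a$ and base angle $72\dg$ has apex angle $44.5\dg>\delta$. So $DB$ crosses $EC$.
\end{proof}

\subsection{Type V}

Put $\phi=\frac12(\delta+\epsilon)=\frac12\pi+h-\frac12\gamma$, $\psi=\frac12(\delta-\epsilon)$, and $x=CD=CE$.

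\begin{lemma}\label{geomV}
For a tile of type V, we have $\gamma,\epsilon<\alpha$ and $\gamma,\epsilon<\delta<\beta$, and $\epsilon-\gamma$ has the sign of $\alpha-\delta$. The triangle $CDE$ has angles $\gamma,\phi,\phi$, and $CAD$ has base angle $\psi$. Moreover, $a<x<2a$, $h<\gamma<\phi$, and
\begin{equation}\label{ineq}
0<\gamma+2\epsilon-\alpha<2h,\qquad \alpha+\gamma+2\delta>2\pi .
\end{equation}
\end{lemma}

\begin{proof}
By the identity at $\epsilon$, $\beta-\delta$ and $\alpha-\gamma$ have the same sign. By $\gamma+\delta<2\pi$, both are positive. The identities at $\delta,\gamma,\alpha,\beta$ give the other comparisons.

Let $\psi_0$ be the base angle of the congruent triangles $CAD$, $CBE$. Modulo $2\pi$, the angles of $CDE$ are $\gamma$, $\delta-\psi_0$, $\epsilon+\psi_0$. The last two are equal, so $\psi_0=\psi$ and both equal $\phi$. The triangles $CAD$, $CDE$ have two sides $a,x$, enclosing the angles $\psi<\phi$. Comparing the third sides gives $a<x$, and so $\gamma<\phi$. The triangle inequality gives $x<2a$. The triangle $CDE$ has area $2h$ and lies in a lune of angle $\gamma$, so $h<\gamma$.

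Put $\tau=\tan\frac12a\tan\frac12x$. The area $S$ of a triangle with sides $a,x$ enclosing an angle $\omega$ satisfies $\cot\frac12S=(\tau^{-1}+\cos\omega)/\sin\omega$. It increases with $\omega$ while $\cos\omega>-\tau$, and $\cos\phi=\tan\frac12a\cot x>-\tau$. So the area $K=\alpha+2\psi-\pi$ of $CAD$ satisfies $0<K<2h$. Now \eqref{ineq} follows from $\gamma+2\epsilon-\alpha=2h-K$ and $\alpha+\gamma+2\delta=2\pi+2h+K$.
\end{proof}

The two isosceles triangles give the following formulas, which determine the pentagon from $f$ and $\gamma$:
\begin{equation}\label{eqV}
\begin{gathered}
\tan^2\tfrac12x=\frac{\sin h}{\sin(\gamma-h)},\qquad
\tan^2\tfrac12a=\frac{\sin h\sin(\gamma-h)}{\cos^2\frac12\gamma},\\
\sin\tfrac12\alpha=\frac{\sin\frac12x}{\sin a},\qquad
\cos\psi=\tan\tfrac12x\cot a .
\end{gathered}
\end{equation}
They also give $\sin\frac12a=\sin x\sin\frac12\gamma$, so that $a\le\gamma$, and
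\begin{align}
&4\cos\tfrac12a\cos\tfrac12x\sin\tfrac12\alpha\sin\tfrac12\gamma=1, \label{quarter}\\
&\sin\alpha\sin\gamma=\sin\phi\sin\psi=\tfrac12(\cos\epsilon-\cos\delta), \label{sines}\\
&\cos a=\frac{1+\cos\gamma}{\sin^2\phi}-1=\cot\psi\cot\tfrac12\alpha, \label{cosa}\\
&\cos\delta=\tfrac14(1-\tan^2\tfrac12a)(1-\tan^2\tfrac12x)-\sin\alpha\sin\gamma. \label{cosd}
\end{align}

\begin{lemma}\label{monotone}
Fix $f$, and consider the interval of $\gamma<\frac12\pi$ on which $a<x<2a$. There $\alpha$ and $\epsilon$ are strictly decreasing in $\gamma$. On the subinterval where $\alpha\ge2\gamma$, the angle $\delta$ is strictly increasing.
\end{lemma}

\begin{proof}
By \eqref{eqV}, $x$ decreases and $a<\frac12\pi$ increases. So $\alpha$ decreases and $\psi$ increases, while $\phi'=-\frac12$. Put $c=\cot(\gamma-h)$. Logarithmic differentiation of \eqref{eqV} gives
\[
2\psi'\tan\psi=c+\frac{c+\tan\frac12\gamma}{\cos a}>\frac{c}{\cos a}.
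\]
If $\alpha\ge2\gamma$, then $\cos a\tan\psi=\cot\frac12\alpha<c$. So $\psi'>\frac12$.
\end{proof}

Table \ref{samples} records some values for later use. Its second column is the solution of $\alpha=2\gamma$ for $f=8$. In the other columns, $\gamma$ is exact.

\begin{table}[htp]
\centering
\begin{tabular}{|c|cc|cccccc|}
\hline
$f$&6&8&8&10&12&16&24&36\\
\hline
$\gamma$&76&66.4&63&56&52&47.5&44&42\\
$\alpha$&153.0&132.7&163.4&160.0&150.6&138.8&124.5&115.4\\
$\delta$&140.4&145.3&118.7&114.7&116.9&117.8&118.2&117.0\\
$\epsilon$&83.6&58.4&88.3&81.3&71.1&59.7&47.8&41.0\\
\hline
\end{tabular}
\caption{Values of \eqref{eqV}.}
\label{samples}
\end{table}

\begin{lemma}\label{existV}
The tiles of type V with $\phi=\frac12\pi$, or with $\gamma+4\phi=2\pi$ and $4\mid f$, are the eight in Table \ref{tabV}. Those with $f=4$ are given by
\begin{equation}\label{four}
\cos a+2\cos x=-1,\qquad -\tfrac13<\cos a<\tfrac18(\sqrt{17}-1),\qquad \delta\ne\pi .
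\end{equation}
All these pentagons exist, and have simple boundary.
\end{lemma}

\begin{proof}
If $\phi=\frac12\pi$, then $x=\frac12\pi$ and $a=\gamma=2h$. So $a<x<2a$ means $8<f<16$. If $\gamma+4\phi=2\pi$, then
\begin{equation}\label{earth}
\gamma=4h,\quad \phi=\tfrac12\pi-h,\quad
\sin\tfrac12x=\frac1{2\cos h},\quad \cos\tfrac12a=\frac{\cos2h}{\cos h}.
\end{equation}
Here $\gamma<\phi$ means $f>20$. We have $x<2a$ for $24\le f\le40$, and $2a<60\dg<x$ for $f\ge44$. For $f=4$, \eqref{eqV} gives the equation in \eqref{four}. The bounds express $a<x$, and the condition $\cos x>\cos2a$ for $CAD$ to exist.

It remains to show that non-adjacent edges are disjoint. If arcs $UV$, $U'V'$ of length $a$ meet, then $UU'+VV'\le2a$. By \eqref{quarter},
\[
\sin\tfrac12x\sin\tfrac12AB=\sin^2a\sin\tfrac12\alpha\sin\tfrac12\gamma
=\sin^2\tfrac12a\,\frac{\cos\frac12a}{\cos\frac12x}>\sin^2\tfrac12a .
\]
So $x+AB>2a$, which separates $CA$ from $EB$, and $AD$ from $BC$. Moreover, $x+a>2a$ separates $DE$ from $CA$ and $BC$.

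In all our cases $\delta>\frac12\pi$. If $a<\frac12\pi$, then all points of $AD$ other than $D$ are farther than $a$ from $E$. If $a\ge\frac12\pi$, then $f=4$, $\psi\ge\frac12\pi$ and $\delta>\pi$. Then $AD$ and $EB$ lie on opposite sides of the great circle $DE$. Either way, $AD$ misses $EB$.
\end{proof}

\section{Angle Combination at Notch}
\label{notch}

\begin{proposition}\label{good}
Every notch is good.
\end{proposition}

We assume that there is a bad notch, and derive a contradiction for each type.

\subsection{Type Z}

By Lemma \ref{geomZ}, the filling is $\delta^k$ with $k\ge2$, and $\delta<\alpha<\gamma<\epsilon$. The neighbours of $\delta$ are $\beta,\epsilon$, and no vertex contains $\beta^2$ or $\beta\epsilon$. By the AAD, consecutive $\delta$ in the filling share their edges $\delta\epsilon$. Therefore $k=2$ and $\alpha=2\delta$. Moreover, some vertex contains $\epsilon^2$, and the two edges of the angle $\beta$ at a bad notch both end at notches.

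Consider an angle $\alpha$ or $\delta$ that is not at a notch. It is adjacent to the $\beta$ of its tile, so that $\beta$ is at a good notch. The tile filling this notch has $\gamma$ or $\beta$ next to our angle, and hence has $\gamma$, across its edge $\gamma\alpha$. Each $\gamma$ has only one such edge. Therefore
\begin{equation}\label{balance}
j\le2i\quad\text{for every reduced vertex }\gamma^i\delta^j\epsilon^k .
\end{equation}
Since $\epsilon\ne\pi$, the vertex containing $\epsilon^2$ also contains $\gamma$ or a third $\epsilon$. Thus
\begin{equation}\label{eeg}
2\epsilon+\gamma\le2\pi .
\end{equation}
This gives $\sigma<2\pi$, so $f\ge6$. The identities at $\alpha,\beta,\delta,\epsilon$ are
\begin{align*}
s\sin\delta\sin(\delta+\tfrac12\gamma)&=\sin\tfrac12(\epsilon-\delta),&
s\sin\delta\sin\tfrac12\delta&=\sin\tfrac12(\epsilon-\gamma),\\
s\sin\tfrac12\delta\sin(\delta+\tfrac12\epsilon)&=\sin(\tfrac12\gamma-\delta),&
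s\sin\tfrac12\epsilon\sin\tfrac12(\gamma-\delta)&=\sin2\delta .
\end{align*}
By Lemma \ref{geomZ} we have $s\sin\delta<1$, so the second identity gives
\begin{equation}\label{order}
2\delta<\gamma<\epsilon<\gamma+\delta .
\end{equation}
Eliminating $s$, we get
\begin{align}
\sin\tfrac12(\epsilon-\gamma)\sin(\delta+\tfrac12\gamma)&=\sin\tfrac12\delta\sin\tfrac12(\epsilon-\delta),\label{Z1}\\
\sin\tfrac12(\epsilon-\gamma)\sin(\delta+\tfrac12\epsilon)&=\sin\delta\sin(\tfrac12\gamma-\delta).\label{Z2}
\end{align}
We go through the alternatives of Lemma \ref{reduced}.

\subsubsection*{Case (a)}

By \eqref{eeg}, the vertex $\theta_1^2\theta_2$ is $\epsilon^2\gamma$. Then $\sigma>2\epsilon>240\dg$, so $f=8$ and $(\gamma\delta^2)^2$ is a reduced vertex. Hence $\gamma=\pi-2\delta$ and $\epsilon=90\dg+\delta$, with $30\dg<\delta<45\dg$. The identities at $\alpha$ and $\epsilon$ give
\[
\sin(45\dg+2\delta)+\sin(45\dg-\delta)=2\sqrt2\sin\delta\sin2\delta .
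\]
The two sides agree at $30\dg$. On our interval the left side decreases and the right side increases, a contradiction.

\subsubsection*{Case (b)}

By $\theta_1>\theta_3$ and \eqref{balance}, the vertices are $\epsilon^3\gamma$ and $\gamma^2\delta^3$. By \eqref{order}, the first gives $\gamma<90\dg$ and the second gives $\gamma>102\dg$.

\subsubsection*{Case (c)}

If $\theta=\delta$, then \eqref{balance} makes the first vertex $\gamma\delta^2\epsilon$. This contradicts \eqref{eeg}, since $2\delta<\epsilon$.

If $\theta=\gamma$, then \eqref{balance} makes the second vertex $\gamma\delta^2\epsilon^2$. So $\gamma=4h$, $\delta+\epsilon=\pi-2h$ and $4\mid f$. By \eqref{order}, $\gamma<\delta+\epsilon<2\gamma$, which gives $f=16$. Thus $\gamma=90\dg$ and $\delta+\epsilon=135\dg$. Now \eqref{Z2} reduces to $\sin\delta=\frac12$, and $\delta=30\dg$ violates \eqref{Z1}.

If $\theta=\epsilon$, then $\epsilon<\hat\theta<\frac32\epsilon$ and $\hat\theta>90\dg$. The second vertex is $\hat\theta^2$, $\epsilon\hat\theta^2$ or $\hat\theta^3$. The first possibility gives $f<6$. The next gives $12<f<16$, contradicting $4\mid f$. The last gives $\hat\theta=120\dg$ and $80\dg<\epsilon<120\dg$, so the first vertex is $\epsilon^4$. This pentagon is in Table \ref{tabZ}, and has $\alpha\ne2\delta$.

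\subsubsection*{Case (d)}

We apply Theorem \ref{myerson} to \eqref{Z1}, with
\[
x_1=\tfrac12(\epsilon-\gamma)<x_3=\tfrac12\delta<x_4=\tfrac12(\epsilon-\delta).
\]
Then $x_4>x_1+x_3$, and $\delta+\frac12\gamma=x_4+3x_3-x_1$ equals $x_2$ or $\pi-x_2$.

In the infinite family, $x_3+x_4=90\dg$ would give $\epsilon=\pi$. So $x_1=\frac12\theta$, $x_2=90\dg-\frac12\theta$, and $\theta<60\dg$. Now $x_4>x_1+x_3$ forces $x_3=\theta<20\dg$ and $x_4=30\dg$. Then $x_4+3x_3-x_1<80\dg<x_2$, a contradiction.

Four sporadic solutions with $x_3<x_4$ satisfy the linear condition. They give, in degrees,
\[
(\delta,\gamma,\epsilon)=(\tfrac{180}7,\tfrac{600}7,\tfrac{720}7),\ (24,60,72),\ (36,96,120),\ (48,108,144).
\]
The first has $f=21$, the second has $\sigma<\pi$, the third violates \eqref{Z2}, and the fourth violates \eqref{eeg}. This finishes type Z.

\subsection{Type V: the Possible Fillings}

First, $\alpha\ne\gamma+\epsilon$. Otherwise the identity at $\epsilon$ reads $2\cos\frac12a\cos h=1$, which gives $f\ge8$ and $a\ge\frac12\pi$. By $x>a$, all angles of $CDE$ are then obtuse. So $\sigma>\frac32\pi$ and $f<8$.

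Next, $\alpha\ne\delta$. Otherwise $\gamma=\epsilon$, and $\alpha<3\gamma$ by \eqref{ineq}. A bad notch would then give $\alpha=\gamma+\epsilon$. So the five angles are distinct.

A filling $\epsilon^k$ with $k\ge3$ gives $\epsilon<\gamma$ by \eqref{ineq}, and hence $\delta>\alpha$. The AAD at three consecutive $\epsilon$ gives a vertex containing $\beta^2$ or $\beta\delta$, which is impossible. By $\alpha<\gamma+2\epsilon$ and $\alpha<\pi<\sigma$, the remaining fillings are $\gamma^2$, $\delta^2$, $\epsilon^2$, and
\begin{equation}\label{list}
\gamma^i\ (i\ge3),\qquad \gamma^i\epsilon\ (i\ge2),\qquad \gamma^i\delta\ (i\ge1),\qquad \delta\epsilon .
\end{equation}

If no filling in \eqref{list} occurs, then all bad notches have the same filling. Let there be $b$ of them, and suppose the filling is $\epsilon^2$. If the notch of a tile is good, then the $\epsilon$ of this tile lies next to $\gamma$ or $\delta$. So the $2b$ tiles in the fillings all have bad notches, a contradiction. Similarly, if the $\alpha$ of a tile is at a notch, then the $\delta$ of this tile lies next to $\gamma$ or $\epsilon$. So the filling $\delta^2$ would give $2b$ free $\alpha$. Two possibilities remain.

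\subsection{Type V: All Bad Notches Are $\beta\gamma^2$}

Here $\alpha=2\gamma$, so $h<\gamma<\frac12\pi$ and $f\ge6$. No vertex contains $\beta\delta$ or $\beta\epsilon$.

Let a tile $T$ have a bad notch, filled by $T_1$ along the edge $BC$ and by $T_2$ along $BE$. Then $T_2$ has a free $\alpha$ at $E$, and has $\beta$ on its edge shared with $T_1$. So the $\alpha$ of $T_1$ fills the notch of $T_2$, and $T_1$ has $\beta$ at $C$. This is a bad notch, filled by $T$ and a tile $T_3$, and the same description applies to it. The four tiles form a hexagon with consecutive angles $Q,\delta,M_0,Q,\delta,M_0$, where
\[
Q=\alpha+\epsilon,\qquad M_j=\delta+j\gamma+\epsilon .
\]
These hexagons contain all bad notches and all free $\alpha$. The other tiles are linked to one another through good notches. At a vertex, linked tiles form a sequence $\delta,\gamma,\dots,\gamma,\epsilon$ or a cycle of $\gamma$. Thus a vertex other than a notch is $\gamma^n$, or is a union of {\em blocks} $Q$, $\delta$, $M_j$. Blocks $Q$ and $\delta$ only come from hexagons.

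By \eqref{quarter} and \eqref{cosa},
\begin{equation}\label{twog}
2\sin^2\gamma\cos\tfrac12x=\sin\phi .
\end{equation}
No vertex consists of two blocks $M_i,M_j$. Indeed, $2\sigma>2\pi$ gives $i+j\le1$. If $i+j=0$, then $x=\phi=\frac12\pi$, and \eqref{twog} gives $\gamma=2h=57.2\dg$, so $12<f<13$. If $i+j=1$, then \eqref{earth} holds with $h<18\dg$, and
\[
\sin^2\gamma=\frac{\cos^2h}{\sqrt{4\cos^2h-1}}\in(0.559,0.578).
\]
So $48.3\dg<4h<49.5\dg$, and $29<f<30$.

\subsubsection*{Case. $\gamma<49.5\dg$}

By \eqref{quarter} and $a>\frac12x$, we have $\cos\frac12x\cos\frac14x>0.78$. Hence $\tan^2\frac12x<\frac35$. By \eqref{eqV} and the concavity of the sine, $h<\frac35(\gamma-h)$, or $h<\frac38\gamma$. By \eqref{ineq}, $\frac12\gamma<\epsilon<\frac12\gamma+h$. Therefore
\begin{equation}\label{small}
\sigma+\delta<2\pi+4h-\tfrac32\gamma<2\pi,\qquad
\sigma+Q<\pi+3h+\tfrac52\gamma<2\pi .
\end{equation}

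Give $\alpha,\beta,\gamma,\delta,\epsilon$ the weights $120\dg,240\dg,60\dg,120\dg,0$. The total weight is $3\pi f$, and there are $\frac32f+2$ vertices. So some vertex has weight less than $2\pi$. It is not a notch, and not $\gamma^n$, since $\gamma<60\dg$. Every block has weight at least $120\dg$. So the vertex is a single block $Q$, $\delta$ or $M_j$ with $j\le3$, or is two blocks among $Q,\delta,M_0,M_1$, not both of the form $M_j$. Since $Q,\delta<\sigma=M_1$ and $M_3<\sigma+Q$, its angle sum is less than $2\pi$ by \eqref{small}. This is a contradiction.

\subsubsection*{Case. $\gamma\ge49.5\dg$}

We claim $\delta>120\dg$. For $\gamma\le60\dg$ this follows from \eqref{cosd} and $\sin2\gamma\sin\gamma\ge\frac34$. For $\gamma>60\dg$, \eqref{twog} gives $x>\frac12\pi$. If also $\gamma\le74\dg$, then \eqref{cosd} and $\sin2\gamma\sin\gamma>\frac12$ prove the claim. If $\gamma>74\dg$, then \eqref{twog} gives $\tan^2\frac12x>2.4$, which by \eqref{eqV} forces $f=6$. Then Lemma \ref{monotone} and the first column of Table \ref{samples} give $\delta>140\dg$.

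Also $Q>\frac52\gamma>120\dg$. So all blocks exceed $120\dg$, and each corner of a hexagon meets exactly one other block. The corner $M_0$ must meet $Q$ or $\delta$, which is a corner of a hexagon. Going around the boundary, the two hexagons are glued along all their edges. Since $f\ge6$, they are distinct, and $f=8$. The second column of Table \ref{samples} gives $M_0\approx204\dg$, $Q\approx191\dg$ and $\delta\approx145\dg$. Neither $M_0+Q$ nor $M_0+\delta$ is $2\pi$.

\subsection{Type V: Some Filling Is in the List \eqref{list}}

By Lemma \ref{geomV}, we now have $\gamma<\epsilon<\delta<\alpha$, and
\begin{equation}\label{big}
\alpha\ge3\gamma\quad\text{or}\quad\alpha\ge\gamma+\delta .
\end{equation}
In particular $\alpha>2\gamma$, and Lemma \ref{monotone} applies. We claim that
\begin{equation}\label{bounds}
\gamma>28\dg,\quad\alpha>108\dg,\quad\gamma+\epsilon>72\dg,\quad\delta>72\dg,\quad
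\gamma+\phi<\pi<\alpha+\phi .
\end{equation}
By \eqref{quarter}, $\sin\frac12\alpha\sin\frac12\gamma>\frac14=\sin54\dg\sin18\dg$. This gives the first bound, and the second if $\alpha\ge3\gamma$. If $\alpha\ge\gamma+\delta$, then \eqref{ineq} gives $\alpha>120\dg$. The same product then gives $\alpha+\gamma>144\dg$, and the third bound follows from \eqref{ineq}. The fourth follows from \eqref{cosd}. The last two are immediate if $\alpha\ge\gamma+\delta$. If $\alpha\ge3\gamma$, they follow from $|\phi-90\dg|<\frac12\gamma$, $\gamma<60\dg$ and $\alpha>108\dg$.

From $\gamma+\phi<\pi$ and $h<\gamma$, we get $f\ge8$. The last six columns of Table \ref{samples} have $2\gamma<\alpha<\min(3\gamma,\gamma+\delta)$. For these $f$, Lemma \ref{monotone} and \eqref{big} show that our $\gamma$ is smaller than the tabulated one. Therefore
\begin{equation}\label{delta}
\delta<120\dg\quad\text{for } f=8,10,12,16,24,36 .
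\end{equation}
For $f=16$, the interval of $\gamma$ starts at $45\dg$, where $x=2a$ and $\delta=\epsilon=90\dg$. So
\begin{equation}\label{sixteen}
\epsilon<90\dg<\delta\quad\text{for } f=16 .
\end{equation}
We again use Lemma \ref{reduced}. Cases (a), (b), (c) lead to the pentagons in Table \ref{last}.

\subsubsection*{Case (a)}

We have $\delta>120\dg$ and $2\delta+\epsilon\ge2\pi$. So $2h\ge\gamma+\frac12\epsilon>50\dg$, and $f=8$ or $12$. This contradicts \eqref{delta}.

\subsubsection*{Case (b)}

Here $f=12$ and $\gamma<52\dg$. The vertex $\epsilon^2\gamma^3$ would give $\sigma>\gamma+2\epsilon>256\dg$. So $3\delta+\gamma=2\pi$ or $2\delta+3\gamma=2\pi$.

\subsubsection*{Case (c)}

Let $\theta=\gamma$. By $\hat\theta=2\phi>120\dg$, the second vertex is $\hat\theta^2$ or $\gamma\hat\theta^2$. By Lemma \ref{existV}, the pentagon is in Table \ref{tabV}. Only those with $f=36,40$ satisfy \eqref{big}.

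Let $\theta=\delta$. By \eqref{bounds}, the first vertex is $\delta^3$, $\delta^4$, $\delta^2\hat\theta$ or $\delta^3\hat\theta$. The second is $\hat\theta^2$, $\hat\theta^3$, $\hat\theta^4$, $\delta\hat\theta^2$ or $\delta\hat\theta^3$. The solutions with $72\dg<\hat\theta<2\delta$ and $180\dg<\sigma\le270\dg$ have
\[
\begin{aligned}
(f,\delta)={}&(12,120\dg),\ (24,120\dg),\ (36,120\dg),\ (16,135\dg),\\
&(16,90\dg),\ (36,80\dg),\ (24,90\dg).
\end{aligned}
\]
The first five contradict \eqref{delta} or \eqref{sixteen}. The sixth has $\phi<80\dg$, so $\gamma>40\dg$. Then $\delta>112\dg$ by Table \ref{tabV} and Lemma \ref{monotone}. Only the last remains.

Let $\theta=\epsilon$. By $\hat\theta>100\dg$, the second vertex is $\hat\theta^2$, $\epsilon\hat\theta^2$ or $\hat\theta^3$.
\begin{itemize}
\item For $\hat\theta^2$, we have $\gamma+\delta=\pi$, so $\alpha\ge3\gamma$ and $\delta>120\dg$. By \eqref{delta}, $f\ge14$, and $\gamma<\epsilon=2h<52\dg$. Then \eqref{sines} gives $2\sin\alpha\sin\gamma=\cos\epsilon+\cos\gamma>1.2$. But the left side is at most $1$ for $\gamma\le30\dg$, and at most $2\sin3\gamma\sin\gamma\le\frac98$ otherwise.
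\item For $\epsilon\hat\theta^2$, we have $\epsilon=4h$ and $4\mid f$. By $36\dg<\epsilon<\hat\theta$, we get $16\le f\le36$. We exclude $f=16$ by \eqref{sixteen}. For $f=36$ we have $\epsilon=40\dg$, while $\gamma<42\dg$ gives $\epsilon>40.9\dg$. So $f=20,24,28,32$.
\item For $\hat\theta^3$, we have $\gamma+\delta=120\dg$ and $60\dg<\epsilon<\delta<92\dg$. The first vertex gives $(f,\epsilon)=(24,90\dg)$, $(36,80\dg)$ or $(60,72\dg)$. The first of these has $\gamma<30\dg$ and $\phi>90\dg$. But $\phi>90\dg$ implies $x>90\dg$, and so $\gamma\ge a>45\dg$.
\end{itemize}

By Lemma \ref{monotone}, each remaining condition determines at most one pentagon. Table \ref{last} lists them, with the nearest values below and above $\alpha$ of the fillings \eqref{list}. No filling equals $\alpha$.

\begin{table}[htp]
\centering
\begin{tabular}{|c|l|ccc|ccc|}
\hline
$f$&condition&$\gamma$&$\delta$&$\epsilon$&below&$\alpha$&above\\
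\hline
12&$3\delta+\gamma=2\pi$&50.89&103.0&86.1&153.9&169.1&187.9\\
12&$2\delta+3\gamma=2\pi$&50.92&103.6&85.5&154.5&168.3&187.3\\
36&$\gamma=4h$&40&112.1&47.9&120&125.5&127.9\\
40&$\gamma=4h$&36&96.2&65.8&144&153.9&162\\
24&$\delta=90\dg$&39.52&90&80.5&170.5&172.5&197.6\\
20&$\epsilon=4h$&42.32&101.7&72&156.6&157.7&169.3\\
24&$\epsilon=4h$&41.45&108.6&60&124.3&141.8&142.9\\
28&$\epsilon=4h$&41.41&112.9&51.4&124.2&130.1&134.2\\
32&$\epsilon=4h$&41.77&115.7&45&none&121.1&125.3\\
36&$\epsilon=80\dg$&35.86&84.1&80&164.1&176.5&179.3\\
60&$\epsilon=72\dg$&33.25&86.7&72&166.3&166.7&171.8\\
\hline
\end{tabular}
\caption{The pentagons left by Cases (a), (b), (c).}
\label{last}
\end{table}

\subsubsection*{Case (d)}

Put $\bar\alpha=\pi-\alpha$ and $\bar\phi=\min(\phi,\pi-\phi)$. By \eqref{bounds} and $\gamma<\phi<\alpha$, both $\bar\alpha$ and $\gamma$ are less than $\bar\phi$. So Theorem \ref{myerson} applies to \eqref{sines}, with $(x_1,x_2)=(\psi,\bar\phi)$ and $\{x_3,x_4\}=\{\bar\alpha,\gamma\}$. By \eqref{cosa}, the numbers
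\[
L=\frac{1+\cos\gamma}{\sin^2\bar\phi}-1,\qquad R=\cot\psi\tan\tfrac12\bar\alpha
\]
are equal and less than $1$. In particular, $\bar\phi>90\dg-\frac12\gamma$ and $\bar\alpha<2\psi$.

In the infinite family, these inequalities exclude $\{\bar\alpha,\gamma\}=\{30\dg,\theta\}$. So $\psi=30\dg$, $\alpha=90\dg+\gamma$, $30\dg<\gamma<60\dg$, and $\phi=2\gamma$ or $\pi-2\gamma$. Equating $\alpha$ with the fillings \eqref{list} gives $\gamma=40\dg$, $45\dg$ or $54\dg$. These are the last three entries of Table \ref{rational}. The other eleven are the sporadic solutions that satisfy $\gamma>28\dg$ and the two inequalities. In every entry $L\ne R$. This completes the proof of Proposition \ref{good}.

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|cc||c|cc|}
\hline
$\psi,\bar\phi,\gamma,\bar\alpha$&$L$&$R$&$\psi,\bar\phi,\gamma,\bar\alpha$&$L$&$R$\\
\hline
$\frac{240}7,\frac{600}7,\frac{270}7,\frac{450}7$&0.792&0.922&$48,84,66,54$&0.422&0.459\\
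$\frac{240}7,\frac{600}7,\frac{450}7,\frac{270}7$&0.442&0.513&$42,78,54,54$&0.660&0.566\\
$9,81,48,12$&0.711&0.664&$24,84,54,30$&0.605&0.602\\
$24,84,63,27$&0.470&0.539&$15,75,54,18$&0.702&0.591\\
$12,84,42,18$&0.762&0.745&$30,80,40,50$&0.821&0.808\\
$18,78,48,24$&0.745&0.654&$30,90,45,45$&0.707&0.717\\
$48,84,54,66$&0.605&0.585&$30,72,54,36$&0.755&0.563\\
\hline
\end{tabular}
\caption{Rational candidates, with $L,R$ rounded to three decimals.}
\label{rational}
\end{table}

\section{Tiling by Congruent Equilateral Pentagon}
\label{tiling}

\subsection{Type Z}

Let $T'$ fill the notch of a tile $T$. The filling angle is $\alpha$, or $\delta$ if $\delta=\alpha$. It is adjacent to the $\beta$ of $T'$, which therefore lies at the corner $A$ or $D$ of $T$. If it lies at $D$, then $\delta=\alpha$ by Proposition \ref{good}. In that case the pentagon is symmetric, and we relabel $T$. So $T'$ is the half turn of $T$ about $O$, and $T$ fills the notch of $T'$. Thus the tiling is a Z-modification of an edge-to-edge rhombus tiling, which it determines. Both diagonals of the rhombus exceed $a$.

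Suppose the rhombus tiling has a vertex of degree $2$. Then $\epsilon+2\phi=2\pi$ or $2\phi=\pi$. In the first case, there are two complementary rhombi. By Lemma \ref{existZ} and its proof, they can be cut exactly when $120\dg<\epsilon<240\dg$ and $\epsilon\ne\pi$. The two cuts have equal or opposite handedness. This gives two families with $f=4$, from which we omit any pentagon with a straight angle.

In the second case, $a=\frac12\pi$ and the rhombus is a lune of angle $\epsilon=2p>\frac12\pi$. Its area is $2\epsilon=4h$, and $\epsilon\ne\pi$. So there are three lunes of angle $120\dg$. Their vertices can only be $\epsilon^3$ and $(2\phi)^2$, so they have common poles.

Otherwise Theorem \ref{rhombus} applies. The earth map rhombus has $\cos a=\cot\frac1n\pi\tan\frac1{2n}\pi$. Its short diagonal exceeds $a$ exactly when $s\sin\frac1n\pi>1$, which means $n\le4$. Lemma \ref{existZ} now leaves precisely Table \ref{tabZ}.

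It remains to count the choices of cuts up to the symmetries of the rhombus tiling. Each rhombus has $c=2$ cuts, except that $c=4$ for the cube. Suppose a symmetry permutes the rhombi in $r$ cycles. It fixes $c^r$ choices if on each cycle the first return map of a rhombus is the identity or a half turn. Otherwise it fixes none. Burnside's lemma gives
\begin{align*}
f=6&\colon \tfrac1{12}(2^3+2\cdot2+3\cdot2^2)=2,\\
f=12&\colon \tfrac1{48}(4^6+3\cdot4^4+8\cdot4^2+6\cdot4^3+4^3+6\cdot4^2+8\cdot4)=116,\\
f=16&\colon \tfrac1{16}(2^8+2\cdot2^2+5\cdot2^4+4\cdot2)=22,\\
f=24&\colon \tfrac1{48}(2^{12}+6\cdot2^3+3\cdot2^6+8\cdot2^4+6\cdot2^7+2^6+6\cdot2^3+8\cdot2^2)=112,\\
f=60&\colon \tfrac1{120}(2^{30}+15\cdot2^{16}+20\cdot2^{10}+24\cdot2^6+2^{15}+20\cdot2^5+24\cdot2^3)\\
&\quad=8{,}956{,}504 .
\end{align*}

\subsection{Type V}

If $\alpha=\delta$, then the pentagon is symmetric. At most one of these two angles of a tile fills a notch, since otherwise one neighbour would have two reflex angles. We call that one $\alpha$. So in all cases, Proposition \ref{good} pairs the angles $\alpha$ with the angles $\beta$.

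Almost everywhere, the indicator function of a tile is
\[
1_{CDE}+1_{CAD}-1_{CBE},
\]
since the two have the same boundary and the same integral. Summing over all tiles cancels the last two terms. So the triangles $CDE$ tile the sphere, with legs matching legs and bases matching bases. Conversely, by the same formula, any choice of directions for the chains of such a triangle tiling gives a pentagon tiling, provided the pentagon is simple.

Gluing the triangles along their bases gives a tiling by rhombi with angles $\gamma$ and $2\phi>2\gamma$. There are three cases.

\subsubsection*{Case. $\gamma+2\phi=2\pi$}

Here $f=4$, and the triangles form a tetrahedron with a single chain. A reflection reverses the chain. So there is one tiling for each pentagon in \eqref{four}.

\subsubsection*{Case. $2\phi=\pi$}

By Lemma \ref{existV}, $f=10,12,14$, and the rhombi are lunes. If no vertex contains both $\gamma$ and $\phi$, then the lunes have common poles, and we get the bipyramid. It has two chains, directed alike or oppositely. This gives two tilings.

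A vertex containing both angles is $\gamma^3\phi^2$, with $f=12$. Its three lunes fill a hemisphere. The other three lunes have common poles, since lunes in a hemisphere with different poles would cross. So we get the bipyramid with one half rotated by $90\dg$. The bases form two disjoint paths, so there is only one chain. A reflection reverses it, and we get one tiling.

\subsubsection*{Case. The rhombus tiling has no vertex of degree $2$}

By Theorem \ref{rhombus} and $2\phi>2\gamma$, we have an earth map tiling or its flip modification, with $f=4n$ and $\gamma=\frac2n\pi$. By Lemma \ref{existV}, $6\le n\le10$.

The earth map tiling has two polar chains and an equatorial one. Its symmetries can reverse all directions, and can exchange the poles. So there are three tilings, according to how many polar chains are directed like the equatorial one.

The flip modification occurs for $n=7,9$. In each half, the bases form two paths. If the corners of the hexagon are numbered $0,\dots,5$ from a pole, then these paths join $1,5$ and $2,4$. In the rotated half they join $3,1$ and $4,0$. So the bases form two disjoint paths in all, and there is one chain. The half turn about the midpoint of the edge from $5$ to $0$ exchanges the halves and reverses the chain. This gives one tiling, and completes Table \ref{tabV}.

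\subsection{Non-edge-to-edge Tiling}
\label{slide}

By Lemma \ref{fault}, it remains to find the great circles made of edges in the edge-to-edge tilings. All $2\pi/a$ vertices on such a circle have degree $\ge4$.

Among the eight tilings of \cite{awy}, the three pentagonal subdivisions have no two adjacent vertices of degree $\ge4$. The other five have at most four such vertices, and have $a<\frac12\pi$. So none contains such a circle.

In a Z-modification, the circle would consist of rhombus edges. But every rhombus edge has an end with at most three rhombus angles, none equal to $\pi$. The circle cannot pass through that end.

In a V-modification, the circle consists of bases. A vertex on it contains four angles $\phi$, and hence at most one $\gamma$. So one side of the circle has angle $2\phi$, and $\phi=\frac12\pi$. The bases of the modified bipyramid contain no circle. This leaves the equators of the six V-modifications of bipyramids. Rotating one hemisphere by any angle that is not a multiple of $\frac4f\pi$ gives a non-edge-to-edge tiling. These are the six families, and the main theorem is proved.

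\end{document}
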